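\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Av}{\mathbb{E}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rank 2 curves over $\Q(i)$ from two primes]{Elliptic curves over $\Q(i)$ with rank 2 and $j$-invariant 1728, from two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Savoie's theorem that infinitely many elliptic curves over $\Q(i)$ have $j$-invariant $1728$, have rank exactly $2$, and do not come from $\Q$. Each of our curves is built from two Gaussian primes that differ by a square, and its rank is decided by a single quadratic nonresidue. Such pairs of primes are supplied by Dirichlet's theorem and Poisson summation, which replace Tao's constellation theorem.
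\end{abstract}

\maketitle

\section{Introduction}
The rational points of an elliptic curve over a number field form a finitely generated group, and it is natural to ask which ranks occur infinitely often. Explicit points bound the rank from below. A matching upper bound usually comes from descent, which requires control of the primes of bad reduction.

Recent work obtains this control from deep theorems on patterns in the primes. Koymans and Pagano \cite{KP} used Kai's theorem on linear patterns of prime elements in their work on Hilbert's Tenth Problem. Zywina \cite{Zyw} used a theorem of Tao and Ziegler to find infinitely many elliptic curves of rank $2$ over $\Q$.

This paper concerns curves with $j$-invariant $1728$. Following Savoie, we say that a curve is \emph{genuinely defined over} $\Q(i)$ when it is not isomorphic to the base change of an elliptic curve over $\Q$. We give a new proof of the main theorem of \cite{Sav25}.

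\begin{thm}[Savoie]\label{thm-main}
Infinitely many pairwise non-isomorphic elliptic curves over $\Q(i)$ have $j$-invariant $1728$, have rank exactly $2$, and are genuinely defined over $\Q(i)$.
\end{thm}

Savoie's examples are the curves $y^2=x^3-\gamma^2x$, where $\gamma$ is the product of four suitable Gaussian primes at the vertices of a square. His proof uses Najman's classification of torsion over $\Q(i)$, the Selmer group algorithm of Kling and Savoie, reciprocity in $\Z[i]$, and the density version of Tao's constellation theorem \cite{Tao}. The sequel \cite{Sav26}, on ranks $4$ and $6$, uses Kai's theorem in place of Tao's. We need none of these results. We work with a different family, which involves only two primes (and which, unlike Savoie's, does not consist of congruent number curves).

\begin{thm}\label{thm-family}
Let $\p_1,\p_2\in\Z[i]$ be Gaussian primes whose norms are distinct rational primes congruent to $5$ modulo $8$. If $\p_1-\p_2$ is a square in $\Z[i]$, then the curve
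\[
y^2=x^3-\p_1\p_2\,x
\]
has rank $2$ over $\Q(i)$ and is genuinely defined over $\Q(i)$.
\end{thm}

For example, $(2+3i)-(2+i)=(1+i)^2$, so $y^2=x^3-(1+8i)x$ has rank $2$. To find infinitely many such pairs, we only need to know that the primes are numerous, because every sufficiently large set of Gaussian integers contains a square difference.

\begin{thm}\label{thm-squares}
If no two distinct elements of $A\subset\Z[i]$ differ by a square in $\Z[i]$, then
\[
\#\{a\in A: |a|^2\le X\}\ll X^{1-1/60}\qquad\text{for }X\ge1.
\]
\end{thm}

This is a theorem of Furstenberg--S\'ark\"ozy type, and we prove it from scratch by the van der Corput method of Kamae and Mend\`es France \cite{KM}. Truncated divisor weights were used in this method by Green \cite{Gre}. The closest precedent is the work of Fan, Lott, Magyar, Matolcsi and Ruzsa \cite{FLMMR}, who obtain a power saving for cube differences in $\Z$ using signed weights and the fact that complete cubic exponential sums are real. The same mechanism applies here: quadratic Gauss sums over $\Z[i]$ are real because $-1$ is a square. For squares in $\Z$ this method cannot give a power saving \cite{FL}, although such a saving has been announced in \cite{OAI}.

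The descent is standard. Lemma~\ref{lem-rank} and the way we produce a rational point both appear in \cite[Section 2]{Sav26}. Twists by two additively related primes were used over $\Q$ by Byeon and Jeong \cite{BJ}, who obtained rank $2$ assuming the parity conjecture.

We prove Theorem~\ref{thm-family} in Section~\ref{sec-descent} and Theorem~\ref{thm-squares} in Section~\ref{sec-squares}. In Section~\ref{sec-infinite} we combine them with Dirichlet's theorem for the progression $5 \bmod 8$.

\section{\texorpdfstring{Computing the rank via $(1+i)$-descent}{Computing the rank via (1+i)-descent}}\label{sec-descent}

Over a number field, every elliptic curve with $j$-invariant $1728$ has a model
\[
E_\alpha:\ y^2=x^3+\alpha x,
\]
and $E_\alpha\cong E_{\alpha'}$ if and only if $\alpha/\alpha'$ is a fourth power \cite[X.5.4]{Sil}. Put $K=\Q(i)$ and let $\alpha\in K^\times$. The endomorphism ring of $E_\alpha$ is $\Z[i]$, with $i$ acting by $(x,y)\mapsto(-x,iy)$. Define
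\[
\delta:E_\alpha(K)\longrightarrow K^\times/(K^\times)^2
\]
by $\delta(O)=1$, $\delta(0,0)=\alpha$, and $\delta(x,y)=x$ for $x\ne0$. By \cite[X.4.9]{Sil}, this is a homomorphism, and its kernel is the image of $E_{-\alpha/4}(K)$ under a $2$-isogeny $E_{-\alpha/4}\to E_\alpha$ defined over $K$.

\begin{lem}\label{lem-rank}
The rank of $E_\alpha(K)$ is an even number $2\rho$, and the image of $\delta$ has order $2^{\rho+1}$.
\end{lem}

\begin{proof}
As $-4=(1+i)^4$, we have $E_{-\alpha/4}\cong E_\alpha$ over $K$. The $2$-isogeny thus becomes an endomorphism of degree $2$, that is, a unit times $1+i$. Hence $\ker\delta=(1+i)E_\alpha(K)$. By the Mordell--Weil theorem, $E_\alpha(K)\cong\Z[i]^\rho\oplus T$ as a $\Z[i]$-module, with $T$ finite. The kernel of $1+i$ on $T$ is $\{O,(0,0)\}$, so its cokernel on $T$ also has order $2$. Its cokernel on $\Z[i]^\rho$ has order $2^\rho$.
\end{proof}

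\begin{proof}[Proof of Theorem \ref{thm-family}]
Write $\alpha=-\p_1\p_2$ and $\p_1-\p_2=w^2$. By Lemma~\ref{lem-rank}, the rank is $2$ if the image of $\delta$ has order $4$. The points $(0,0)$ and $(\p_1,\p_1w)$ map to the independent classes $\p_1\p_2$ and $\p_1$, so the order is at least $4$.

Let $(x,y)\in E_\alpha(K)$ with $x\neq0$; then $y\ne0$, as $-\alpha$ is not a square. Let $v$ be the valuation at any Gaussian prime. Since $v(\alpha)\in\{0,1\}$, the equation $y^2=x(x^2+\alpha)$ gives
\begin{equation}\label{eq-val}
2v(y)=3v(x)\ \text{ if }v(x)<0,\qquad 2v(y)=v(x)+v(\alpha)\ \text{ if }v(x)>0.
\end{equation}
So $v(x)$ is even whenever $v(\alpha)=0$, and the image of $\delta$ lies in the group $\langle i,\p_1,\p_2\rangle$ of order $8$. It remains to exclude the class $i$. Suppose that $x\in i(K^\times)^2$. Then $v_{\p_1}(x)$ is even, so \eqref{eq-val} forces $v_{\p_1}(x)\le0$, and therefore
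\[
y^2/x^3=1+\alpha/x^2\equiv1\pmod{\p_1}.
\]
The left side is $i$ times a square, so $i$ is a square modulo $\p_1$. This gives an element of order $8$ in $(\Z[i]/\p_1)^\times$, a group of order $|\p_1|^2-1\equiv4\pmod 8$, which is impossible. Hence the rank is $2$.

If $E_\alpha$ came from $\Q$, then $\alpha$ would lie in $\Q^\times(K^\times)^4$, so its valuations at $\p_1$ and $\overline{\p_1}$ would agree modulo $4$. These valuations are $1$ and $0$.
\end{proof}

\section{\texorpdfstring{Square differences in $\Z[i]$}{Square differences in Z[i]}}\label{sec-squares}

To prove Theorem~\ref{thm-squares}, we construct a Fourier series on $\C/\Z[i]$ which has only square frequencies, is almost nonnegative, and is close to $1$ near the origin. It will be a weighted sum of theta series. Each theta series is approximately a positive multiple of a Gauss sum, so we first choose weights that make the Gauss sums almost nonnegative.

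Write $e(z)=\exp(2\pi i\operatorname{Re}z)$. The letters $d,m,n$ denote nonzero Gaussian integers taken up to units, and $\mu$ and $\tau$ are the M\"obius and divisor functions of $\Z[i]$. Implied constants are absolute.

\subsection{Weighting the Gauss sums}
Let $\Av_u$ denote the mean of a periodic function of $u\in\Z[i]$. For $\xi\in K$, the mean $\Av_u e(\xi u)$ is $1$ if $\xi\in\Z[i]$ and $0$ otherwise. For $r,\xi\in K$, put
\[
G(r,\xi)=\Av_u\, e(ru^2+\xi u),\qquad G(r)=G(r,0).
\]
The substitution $u\mapsto iu$ gives $G(r)=G(-r)=\overline{G(r)}$, so \emph{$G(r)$ is real}. Let $q\in\Z[i]$ be the denominator of $r$, always taken in lowest terms. Then $|G(r,\xi)|^2\le\Av_h|\Av_u e(2rhu)|$, and the right side is the proportion of $h\in\Z[i]$ with $q\mid 2h$. Thus
\begin{equation}\label{eq-gauss}
|G(r,\xi)|\le 2/|q|.
\end{equation}
Given $D\ge1$, define
\[
\lambda_m=\sum_{|n|\le D/|m|}\frac{\mu(n)}{|mn|^{1/2}},\qquad H(r)=\sum_{|m|\le D}\lambda_m\,G(m^2r).
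\]

\begin{lem}\label{lem-positive}
We have $H(0)=1$. If $r\in K$ has denominator $q$, then $H(r)\ge-\tau(q)^2D^{-1/2}$.
\end{lem}

\begin{proof}
Grouping terms by $d=mn$ gives
\begin{equation}\label{eq-H}
H(r)=\sum_{|d|\le D}|d|^{-1/2}\Delta(d),\qquad\text{where}\quad\Delta(d)=\sum_{mn=d}\mu(n)G(m^2r).
\end{equation}
For $r=0$ only $d=1$ contributes, so $H(0)=1$.

In general, write $r\equiv\sum_\p r_\p \pmod{\Z[i]}$, where $r_\p$ has denominator $\p^{v_\p(q)}$ and $r_\p=0$ for primes $\p\nmid q$. Put $g_\p(k)=G(\p^{2k}r_\p)$ for $k\ge0$, and $g_\p(-1)=0$. By the Chinese remainder theorem, $G(m^2r)=\prod_\p G(m^2r_\p)=\prod_\p g_\p(v_\p(m))$, where we have absorbed the part of $m$ prime to $\p$ into the variable $u$. Hence
\[
\Delta(d)=\prod_\p\big(g_\p(v_\p(d))-g_\p(v_\p(d)-1)\big).
\]
Since $g_\p(k)=1$ when $2k\ge v_\p(q)$, we have $\Delta(d)=0$ unless $d\mid q$. Also $|\Delta(d)|\le\tau(d)$. So removing the condition $|d|\le D$ changes the sum in \eqref{eq-H} by at most $\tau(q)^2D^{-1/2}$, and it suffices to show that the complete sum is positive.

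The complete sum is a product over the primes $\p\mid q$. With $t=|\p|^{1/2}$ and $j=\lceil v_\p(q)/2\rceil$, the factor at $\p$ is the real number
\[
\sum_{k=0}^{j}t^{-k}\big(g_\p(k)-g_\p(k-1)\big)
=t^{-j}\Big(1+(1-t^{-1})\sum_{l=1}^{j}t^{l}g_\p(j-l)\Big).
\]
The denominator of $\p^{2(j-l)}r_\p$ is divisible by $\p^{2l-1}$, so $|g_\p(j-l)|\le2t^{2-4l}$ by \eqref{eq-gauss}. The factor is therefore positive, because
\[
(1-t^{-1})\sum_{l\ge1}2t^{2-3l}=\frac{2t}{t^2+t+1}<1.\qedhere
\]
\end{proof}

\subsection{Approximating the theta series}
Given an integer $L\ge1$, define for $\theta,\beta\in\C$
\[
\Theta_m(\theta)=\frac{|m|^2}{L^2}\sum_{w\in m\Z[i]}\exp(-\pi|w|^2/L^2)\,e(\theta w^2),
\qquad I(\beta)=(1+4L^4|\beta|^2)^{-1/2}.
\]
The function $\Theta_m$ is $\Z[i]$-periodic, and the substitution $w\mapsto iw$ shows that it is real.

\begin{lem}\label{lem-theta}
If $r\in K$ has denominator $q$ and $\beta\in\C$, then
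\[
\Theta_m(r+\beta)=I(\beta)\,G(m^2r)+O\big(|m|^4|q|(L^{-2}+|\beta|)\big).
\]
\end{lem}

\begin{proof}
Write $I=I(\beta)$ and $s=L^{-2}-2i|\beta|$, so that $|s|=1/(L^2I)$ and $\operatorname{Re}(1/s)=L^2I^2$. Let
\[
f(w)=L^{-2}\exp(-\pi|w|^2/L^2)\,e(\beta w^2),\qquad \widehat f(\xi)=\int_\C f(w)e(-\xi w)\,dw,
\]
where $dw$ is area measure. After a rotation of the plane, $f(x+iy)=L^{-2}\exp(-\pi sx^2-\pi\bar sy^2)$. The Fourier transform of $\exp(-\pi sx^2)$ on the real line is $s^{-1/2}\exp(-\pi x^2/s)$, so
\[
\widehat f(0)=I,\qquad|\widehat f(\xi)|=I\exp(-\pi L^2I^2|\xi|^2).
\]
On each coset $mu+mq\Z[i]$, the factor $e(rw^2)$ has the constant value $e(m^2ru^2)$. Applying Poisson summation to $f$ on each coset and summing over $u \bmod q$, we obtain
\[
\Theta_m(r+\beta)=\sum_{z\in\Z[i]}G\Big(m^2r,\frac zq\Big)\,\widehat f\Big(\frac z{mq}\Big).
\]
The term $z=0$ is $I\,G(m^2r)$. The denominator of $m^2r$ has absolute value at least $|q|/|m|^2$, and $\sum_{z\ne0}\exp(-c|z|^2)\ll1/c$ for all $c>0$. By \eqref{eq-gauss}, the other terms therefore contribute
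\[
\ll\frac{|m|^2}{|q|}\cdot I\cdot\frac{|mq|^2}{L^2I^2}=|m|^4|q||s|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-squares}]
We may assume that $X$ is large and that $|a|^2\le X$ for all $a\in A$. Take $L=\lceil X^{1/4}\rceil$ and $D=L^{1/7}$, and put
\[
F(\theta)=\sum_{|m|\le D}\lambda_m\Theta_m(\theta),\qquad S(\theta)=\sum_{a\in A}e(a\theta).
\]
The trivial bound $\lambda_m\ll D^2/|m|^2$ gives $\sum|\lambda_m||m|^4\ll D^6=L^{6/7}$. So by Lemma~\ref{lem-theta},
\begin{equation}\label{eq-F}
F(r+\beta)=I(\beta)H(r)+O(L^{-1/7})\qquad\text{if }|q|\le2L\text{ and }|q\beta|\le2/L,
\end{equation}
where $q$ is the denominator of $r$. Every $\theta\in\C$ has this form. Indeed, if we cut $\C/\Z[i]$ into $L^2$ squares of side $1/L$, then two of the points $(x+iy)\theta$ with $x,y\in\{0,\dots,L\}$ lie in the same square, and their difference gives the required approximation. The divisor bound gives $\tau(q)^2\ll L^{1/14-1/15}$. Hence \eqref{eq-F} and Lemma~\ref{lem-positive} show that
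\[
F+\eta\ge0\ \text{ everywhere, for some }\ 0<\eta\ll L^{-1/15}.
\]

On the disc $|\theta|\le1/(6L^2)$ we have $I(\theta)>9/10$, so $F(\theta)\ge1/2$ by \eqref{eq-F} with $r=0$. On the same disc, $\operatorname{Re}e(a\theta)\ge1/2$ for all $a\in A$, so $|S(\theta)|\ge\#A/2$. Finally, $F$ is an absolutely convergent Fourier series whose frequencies are squares, and its constant term is $c_0=L^{-2}\sum\lambda_m|m|^2\ll L^{-1}$. No nonzero square is a difference of elements of $A$, so orthogonality gives
\[
\frac{(\#A)^2}{L^4}\ll\int_{\C/\Z[i]}(F(\theta)+\eta)\,|S(\theta)|^2\,d\theta=(c_0+\eta)\,\#A\ll L^{-1/15}\,\#A.
\]
Thus $\#A\ll L^{4-1/15}\ll X^{1-1/60}$.
\end{proof}

\section{\texorpdfstring{Infinitely many rank 2 quartic twists over $\Q(i)$}{Infinitely many rank 2 quartic twists over Q(i)}}\label{sec-infinite}

We use Dirichlet's theorem in the following form \cite[Chapter VI, \S4]{Ser}: the sum of $1/p$ over the rational primes $p\equiv5\pmod8$ diverges.

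\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $M\ge1$. For each rational prime $p>M$ with $p\equiv5\pmod8$, choose one Gaussian prime of norm $p$, and let $A$ be the set of chosen primes. If no two of them differed by a square, then Theorem~\ref{thm-squares} would give
\[
\sum_{\p\in A}\frac1{|\p|^2}\le\sum_{k\ge1}2^{1-k}\,\#\{\p\in A:|\p|^2\le2^k\}\ll\sum_{k\ge1}2^{-k/60}<\infty,
\]
contrary to Dirichlet's theorem. So some $\p_1,\p_2\in A$ satisfy the hypotheses of Theorem~\ref{thm-family}. For $\alpha=-\p_1\p_2$, the curve $E_\alpha$ has $j$-invariant $1728$ and rank $2$, and is genuinely defined over $\Q(i)$.

The finite set of primes at which $\alpha$ has odd valuation depends only on the isomorphism class of $E_\alpha$, and here it contains a prime of norm greater than $M$. Since $M$ is arbitrary, we obtain infinitely many isomorphism classes.
\end{proof}

\begin{rem}
At the cost of a harder input, Section~\ref{sec-squares} can be omitted. A theorem of Pintz, Steiger and Szemer\'edi \cite{PSS} implies that a subset of $\{1,\dots,N\}$ with no nonzero square difference has $O(N/(\log N)^2)$ elements. Applied on each horizontal line of $\Z[i]$, this gives Theorem~\ref{thm-squares} with the weaker bound $O(X/(\log X)^2)$ for $X\ge2$. That bound suffices above, since $\sum k^{-2}$ converges.
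\end{rem}

\end{document}
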